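\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of the Wang-Yan operators]{A short proof of the convergence of the Wang-Yan operators for time-periodic positive definite Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lax-Oleinik semigroup of a time-periodic positive definite Lagrangian need not converge. Wang and Yan proved that its minimum over the times from $n$ to $2n$ does converge, and that the limit is the backward weak KAM solution given by the Peierls barrier. We derive their theorem from two elementary properties of the Lax-Oleinik operator: it commutes with infima, and it does not increase uniform distances. No invariant measures or Mather sets are needed. The proof works for all time windows whose starting points and lengths tend to infinity, with an error bound independent of the initial condition.
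\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold with a Riemannian metric, and let $L:TM\times\mathbb{R}\to\mathbb{R}$ be a $C^\infty$ Lagrangian. Throughout the paper we work under Mather's hypotheses \cite{Mat91}:

\begin{itemize}
\item[(H1)] \textbf{Periodicity}. $L(x,v,t+1)=L(x,v,t)$ identically.
\item[(H2)] \textbf{Positive Definiteness}. The fiberwise Hessian $\partial^2L/\partial v^2$ is positive definite at every point.
\item[(H3)] \textbf{Superlinear Growth}. $L(x,v,t)/\|v\|_x\to+\infty$ as $\|v\|_x\to+\infty$, uniformly in $(x,t)$.
\item[(H4)] \textbf{Completeness}. Every solution of the Euler-Lagrange equation extends to all times.
\end{itemize}

Adding a constant to $L$, we normalize its Ma\~n\'e critical value \cite{Man97} to $c(L)=0$. With $H(x,p,t)=\sup_v\{\langle p,v\rangle_x-L(x,v,t)\}$, the critical Hamilton-Jacobi equation then reads
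\begin{equation}\label{1-1}
w_t+H(x,w_x,t)=0.
\end{equation}
For $t\geq0$ and $u\in C(M,\mathbb{R})$, the Lax-Oleinik operator (L-O operator for short) is given by
\[
T_tu(x)=\inf_\gamma\Big\{u(\gamma(0))+\int_0^tL(\gamma(r),\dot\gamma(r),r)\,dr\Big\},
\]
where $\gamma:[0,t]\to M$ runs over the continuous, piecewise $C^1$ curves ending at $x$.

When $L$ does not depend on time, Fathi \cite{Fat98} proved that $T_tu$ converges uniformly to a backward weak KAM solution. For time-periodic $L$, examples of Fathi and Mather \cite{FM} show that the sequence $T_nu$, $n\in\mathbb{N}$, can fail to converge. Wang and Yan \cite{WY} restored convergence by minimizing over the duration as well.

\begin{definition}[\cite{WY}]
For $n\in\mathbb{N}$, $\tau\in[0,1]$ and $u\in C(M,\mathbb{R})$, put
\[
U^u_n(x,\tau)=\tilde T^\tau_nu(x)=\min_{\substack{k\in\mathbb{N}\\ n\leq k\leq2n}}T_{\tau+k}u(x),\qquad x\in M.
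\]
We call $\tilde T_n^\tau$ the \emph{Wang-Yan operator}.
\end{definition}

Our aim is a short proof of their main result \cite[Theorem 1.2]{WY}. In its statement $[\tau]$ is the class of $\tau$ in $\mathbb{S}^1=\mathbb{R}/\mathbb{Z}$, and $h$ is the extended Peierls barrier (see Section 2).

\begin{theorem}[Wang and Yan]\label{th1}
Let $u\in C(M,\mathbb{R})$. As $n\to+\infty$, the functions $U^u_n(x,\tau)$ converge uniformly on $M\times[0,1]$ to
\begin{equation}\label{1-2}
\bar u(x,[\tau]):=\inf_{y\in M}\big(u(y)+h_{0,[\tau]}(y,x)\big),
\end{equation}
and $\bar u:M\times\mathbb{S}^1\to\mathbb{R}$ is a backward weak KAM solution of \eqref{1-1}.
\end{theorem}

The barrier is a lower limit, so the difficulty is to show that \emph{every} late window $[n,2n]$ contains a time at which this lower limit is almost reached. In \cite{WY} such a time is produced dynamically. A long minimizer passes near the Mather set, an ergodic minimal measure supplies an almost closed orbit segment of suitable length, and this segment is spliced into the minimizer. The weak KAM property is then deduced from two lemmas of Contreras, Iturriaga and S\'anchez-Morgado \cite{CIS}. The later papers \cite{WY2,DMTW} quote the theorem from \cite{WY}, and we know of no other proof in the literature.

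Our proof rests on the identity
\[
\min_{n\leq k\leq2n}T_ku=T_n\Big(\min_{0\leq k\leq n}T_ku\Big).
\]
The function in parentheses decreases with $n$, and converges uniformly to $\inf_{k\geq0}T_ku$. Because $T_n$ is non-expansive, we may replace it by this limit with an error tending to zero. What remains is $\inf_{k\geq n}T_ku$, which increases to $\liminf_kT_ku$. We shall apply this argument to the minimal action rather than to $u$, since this gives formula \eqref{1-2} at the same time.

The ingredients are not new. The description of the Peierls barrier as an increasing limit of tail infima, and the resulting proof that it is a fixed point of the L-O operator, are standard in discrete weak KAM theory; see Zavidovique \cite{Zav12,Zav23}, and Bernard \cite{Ber08} for lower limits of iterates. Minima over finitely many times, with the last time chosen after the first, serve to approximate the barrier in the work of Bernard \cite{Ber08} and Mandorino \cite{Mnd} on connecting orbits. Lemma \ref{le3-1} and the construction of calibrated curves in Section 3.3 are also classical (compare \cite{Fat-b,Ber08}). What we add is the observation that the identity above bounds the truncation error of every window by that of the first window of the same length. This replaces the dynamical part of \cite{WY}.

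Section 2 fixes the notation and states the background we use. In Section 3 we record the basic properties of the operators, prove the convergence, and check that the limit is a backward weak KAM solution.

\section{Notation and terminology}

We write $\mathbb{N}=\{0,1,2,\dots\}$, and the letters $j,k,m,n$ always denote elements of $\mathbb{N}$. The Riemannian distance is $d$, and $\|\cdot\|_\infty$ is the supremum norm. For real $s<t$ and $y,x\in M$, the \emph{minimal action} is
\[
F_{s,t}(y,x)=\inf_\gamma\int_s^tL(\gamma(r),\dot\gamma(r),r)\,dr,
\]
where $\gamma:[s,t]\to M$ runs over the continuous, piecewise $C^1$ curves from $y$ to $x$. Translating and concatenating curves, we get
\begin{equation}\label{2-1}
F_{s+1,t+1}=F_{s,t},\qquad
F_{r,t}(y,x)=\inf_{z\in M}\big(F_{r,s}(y,z)+F_{s,t}(z,x)\big)\quad(r<s<t).
\end{equation}

From the calculus of variations we need only the following classical statement; see \cite{Mat91} and \cite[\S\S1.3--1.4]{Ber08}.

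\begin{theorem}[Tonelli, Mather]\label{th2}
For $s<t$, the function $F_{s,t}$ is finite and continuous on $M\times M$. The infimum defining it is attained, and is unchanged if absolutely continuous curves are allowed. Every minimizer is a $C^2$ solution of the Euler-Lagrange equation.
\end{theorem}

The \emph{critical value} $c(L)$ is the least $c$ such that $L+c$ has non-negative action on every closed curve of integer duration; it coincides with Mather's $\alpha(0)$ (see \cite{Man97} and \cite[Proposition 1]{CIS}). After periodic extension, such a curve may be taken to start at time $0$. So the normalization $c(L)=0$ means that
\begin{equation}\label{2-2}
\inf_{j\geq1,\ x\in M}\frac{F_{0,j}(x,x)}{j}=0.
\end{equation}

For $\sigma,\tau\in\mathbb{S}^1$, the \emph{action potential} and the \emph{extended Peierls barrier} \cite{Man97,Mat93} are the functions on $M\times M$ given by
\[
\Phi_{\sigma,\tau}=\inf_{t-s\geq1}F_{s,t},\qquad h_{\sigma,\tau}=\liminf_{t-s\to+\infty}F_{s,t},
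\]
both taken pointwise, over the pairs $(s,t)$ with $[s]=\sigma$ and $[t]=\tau$. In particular, by periodicity,
\begin{equation}\label{2-3}
h_{0,[t]}=\lim_{n\to+\infty}\ \inf_{k\geq n}F_{0,t+k}\quad\text{pointwise, for every }t\geq0.
\end{equation}

\begin{definition}[\cite{CIS,WY}]\label{def2}
A function $w:M\times\mathbb{S}^1\to\mathbb{R}$ is a \emph{backward weak KAM solution} of \eqref{1-1} when it has these two properties.
\begin{itemize}
\item[(1)] $w(x,\tau)-w(y,\sigma)\leq\Phi_{\sigma,\tau}(y,x)$ for all $(x,\tau),(y,\sigma)\in M\times\mathbb{S}^1$.
\item[(2)] Each $(x,\tau)\in M\times\mathbb{S}^1$ admits a time $t$ with $[t]=\tau$ and a curve $\gamma:(-\infty,t]\to M$ ending at $x$ for which
\[
w(x,\tau)-w(\gamma(s),[s])=\int_s^tL(\gamma(r),\dot\gamma(r),r)\,dr,\qquad\forall s\leq t.
\]
\end{itemize}
\end{definition}

\section{The Wang-Yan operator}

\subsection{Basic properties of the L-O operator and the minimal action}

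For $t>0$ we have $T_tu(x)=\inf_z(u(z)+F_{0,t}(z,x))$. We let $T_t$ act in the same way on the second variable of a bounded function $G:M\times M\to\mathbb{R}$:
\[
T_tG(y,x)=\inf_{z\in M}\big(G(y,z)+F_{0,t}(z,x)\big)\quad(t>0),\qquad T_0G=G.
\]

\begin{proposition}\label{pr3-1}
Let $t\geq0$.
\begin{itemize}
\item[(1)] $T_t(\inf_iG_i)=\inf_iT_tG_i$ for every uniformly bounded family $\{G_i\}$.
\item[(2)] $\|T_tG-T_tG'\|_\infty\leq\|G-G'\|_\infty$ for all bounded $G,G'$.
\item[(3)] $T_tF_{0,k}=F_{0,t+k}$ for every $k\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $t>0$. For (1), exchange the two infima. For (2), note that replacing $G$ by $G'$ changes each term of the infimum by at most $\|G-G'\|_\infty$. Finally, (3) follows from \eqref{2-1}, as $F_{0,t}=F_{k,t+k}$.
\end{proof}

\begin{lemma}\label{le3-1}
The functions $F_{0,k}$, $k\geq1$, are uniformly bounded and have a common modulus of continuity on $M\times M$.
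\end{lemma}

\begin{proof}
Give $M\times M$ the distance $\max\{d(y,y'),d(x,x')\}$, and let $\omega$ be a non-decreasing modulus of continuity of $F_{0,1}$. By \eqref{2-1},
\[
F_{0,k}(y,x)=\inf\Big\{\sum_{i=1}^kF_{0,1}(z_{i-1},z_i)\ \Big|\ z_0,\dots,z_k\in M,\ z_0=y,\ z_k=x\Big\}.
\]
At most two terms of the sum involve $y$ or $x$, so $2\omega$ is a modulus of continuity of every $F_{0,k}$. In particular $\max F_{0,k}-\min F_{0,k}\leq C:=2\omega(\operatorname{diam}M)$.

By \eqref{2-2}, $\max F_{0,k}\geq0$. On the other hand, \eqref{2-1} gives
\[
j\min F_{0,k}\leq F_{0,jk}(x,x)\leq kF_{0,j}(x,x),\qquad\forall j\geq1,\ \forall x\in M.
\]
Dividing by $j$ and using \eqref{2-2} again, we find $\min F_{0,k}\leq0$. Hence $\|F_{0,k}\|_\infty\leq C$.
\end{proof}

\subsection{Uniform convergence of $U^u_n$}

For $m\geq0$ and $n\geq1$, set
\[
P_m=\min_{1\leq k\leq m+1}F_{0,k},\qquad Q_n=\inf_{k\geq n}F_{0,k}.
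\]
Pointwise, $P_m$ decreases to $Q_1$ and $Q_n$ increases to $h_{0,0}$. Taking infima preserves the bound and the modulus of continuity of Lemma \ref{le3-1}. Since $M\times M$ is compact, both limits are therefore uniform:
\begin{equation}\label{3-1}
a_m:=\|P_m-Q_1\|_\infty\to0,\qquad b_n:=\|Q_n-h_{0,0}\|_\infty\to0.
\end{equation}

\begin{proposition}\label{pr3-2}
For all $t\geq0$, $n\geq1$ and $m\geq0$, we have $h_{0,[t]}=T_th_{0,0}$ and
\[
\Big\|\min_{n\leq k\leq n+m}F_{0,t+k}-h_{0,[t]}\Big\|_\infty\leq a_m+b_n.
\]
\end{proposition}

\begin{proof}
Parts (1) and (3) of Proposition \ref{pr3-1} give
\[
\min_{n\leq k\leq n+m}F_{0,t+k}=T_{t+n-1}P_m,\qquad
T_{t+n-1}Q_1=\inf_{k\geq n}F_{0,t+k}=T_tQ_n.
\]
Let $n\to+\infty$ in the last equality. Its left side tends to $h_{0,[t]}$ by \eqref{2-3}, and its right side tends to $T_th_{0,0}$ by \eqref{3-1} and Proposition \ref{pr3-1}(2). Thus $h_{0,[t]}=T_th_{0,0}$. Consequently
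\[
\min_{n\leq k\leq n+m}F_{0,t+k}-h_{0,[t]}
=\big(T_{t+n-1}P_m-T_{t+n-1}Q_1\big)+\big(T_tQ_n-T_th_{0,0}\big).
\]
By Proposition \ref{pr3-1}(2), the two terms on the right have norms at most $a_m$ and $b_n$.
\end{proof}

Now let $u\in C(M,\mathbb{R})$ and define $\bar u$ by \eqref{1-2}. Add $u(y)$ to the two functions compared in Proposition \ref{pr3-2}, and take the infimum over $y$. The result is
\begin{equation}\label{3-2}
\Big|\min_{n\leq k\leq n+m}T_{t+k}u(x)-\bar u(x,[t])\Big|\leq a_m+b_n,\qquad\forall x\in M,\ \forall t\geq0.
\end{equation}
For $m=n$ and $t=\tau\in[0,1]$ this says that $|U^u_n(x,\tau)-\bar u(x,[\tau])|\leq a_n+b_n$. By \eqref{3-1}, the convergence statement of Theorem \ref{th1} is proved.

\begin{remark}
The numbers $a_m$ and $b_n$ depend only on $L$. So the convergence is uniform in $u$, and $[n,2n]$ may be replaced by $[n,n+m_n]$ for any sequence $m_n\to+\infty$, however slow.
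\end{remark}

\subsection{$\lim_{n\to+\infty}U^u_n$ and backward weak KAM solutions}

The next proposition completes the proof of Theorem \ref{th1}.

\begin{proposition}\label{pr3-3}
For every $u\in C(M,\mathbb{R})$, the function $\bar u$ in \eqref{1-2} is a backward weak KAM solution of \eqref{1-1}.
\end{proposition}

\begin{proof}
Insert $h_{0,[t]}=T_th_{0,0}$ into \eqref{1-2} and exchange the infima. This gives
\[
\bar u(x,[t])=\inf_{z\in M}\big(\bar u(z,[0])+F_{0,t}(z,x)\big),\qquad\forall t>0.
\]
By \eqref{2-1} it follows that
\begin{equation}\label{3-3}
\bar u(x,[t])=\inf_{z\in M}\big(\bar u(z,[s])+F_{s,t}(z,x)\big)
\end{equation}
for $0<s<t$. Neither side changes when the same integer is added to $s$ and $t$, so \eqref{3-3} holds for all real $s<t$. Property (1) of Definition \ref{def2} is an immediate consequence.

We turn to property (2). Since $\bar u(\cdot,[s])$ is bounded and $F_{s,t}$ is uniformly continuous, \eqref{3-3} shows that $\bar u(\cdot,[t])$ is continuous for every $t$. Hence the infimum in \eqref{3-3} is always attained. Given $x\in M$ and $t\in\mathbb{R}$, we can therefore choose $x_0=x,x_1,x_2,\dots$ successively so that
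\[
\bar u(x_j,[t])=\bar u(x_{j+1},[t])+F_{t-j-1,t-j}(x_{j+1},x_j),\qquad\forall j\in\mathbb{N}.
\]
Let $\gamma:(-\infty,t]\to M$ agree on each interval $[t-j-1,t-j]$ with a minimizer from $x_{j+1}$ to $x_j$, which exists by Theorem \ref{th2}. Consider
\[
D(s)=\bar u(\gamma(s),[s])+\int_s^tL(\gamma(r),\dot\gamma(r),r)\,dr-\bar u(x,[t]),\qquad s\leq t.
\]
By \eqref{3-3}, $D$ is non-increasing. By construction, $D(t-j)=0$ for every $j\in\mathbb{N}$. Thus $D\equiv0$, which is property (2). Together with \eqref{3-3}, this also shows that $\gamma$ minimizes the action on every compact interval, so it is a $C^2$ extremal.
\end{proof}

\end{document}
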